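\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathrm{T}}

\title[Partial Transpose and Regularized Entanglement]{The Partial
Transpose and the Regularized Relative Entropy of Entanglement for
Wishart Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that the regularized relative entropy of entanglement of any
state with real entries, shared by any number of parties, is at most half
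of its mutual information. For an arbitrary state $\rho$ the corresponding
bound holds for $\rho\otimes\rho^{\T}$. For real Wishart states the bound
is attained up to four bits, and the matching lower bound comes from the
norm of the partial transpose. Regularization therefore halves the relative
entropy of entanglement of a generic real state. The same formula holds, to
leading order, for every real random tensor network.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A Wishart matrix divided by its trace is the standard model of a random
mixed state, and the partial transpose is the standard tool for detecting
its entanglement. The limit spectrum of a partially transposed Wishart
matrix was found by Aubrun \cite{aubrun} and by Banica and Nechita
\cite{bn}. The joint distribution of several partial transposes was
described by Mingo and Popa \cite{mp1}, \cite{mp2}. Behind this work lie
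two questions from quantum information theory. How entangled is a random
state, and how much of its entanglement does the partial transpose see? We
answer both for real Wishart states, in the setting where many copies of
the state are available.

The relevant quantities are the following. A state on
$\cH=\cH_1\otimes\cdots\otimes\cH_m$, with each $\cH_j$ a finite
dimensional complex space, is a positive matrix of trace one. It is
\emph{separable} if it is a convex combination of product states. With
logarithms in base $2$, put $S(\rho)=-\Tr\rho\log\rho$ and
$D(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)$. The \emph{relative entropy
of entanglement} \cite{vprk} and its \emph{regularization} are
\[
E_R(\rho)=\min_{\sigma\text{ separable}}D(\rho\|\sigma),\qquad
E_R^\infty(\rho)=\lim_{n\to\infty}\frac1n E_R(\rho^{\otimes n}).
\]
In a tensor product of states, the $j$-th party holds the $j$-th factor of
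each of them. By the generalized quantum Stein's lemma (see \cite{bp},
\cite{hy}, \cite{lami-stein}), $E_R^\infty(\rho)$ is the optimal error
exponent for testing $\rho^{\otimes n}$ against all separable states. The
exponent for testing it against the product of its marginals $\rho_j$ is
the \emph{mutual information}
\[
I(\rho)=D(\rho\|\rho_1\otimes\cdots\otimes\rho_m)
=\sum_{j=1}^m S(\rho_j)-S(\rho).
\]
Thus $E_R^\infty\le E_R\le I$.

The regularization is necessary, as Vollbrecht and Werner \cite{vw} showed
with the antisymmetric state, and it makes $E_R^\infty$ hard to evaluate.
Consider a random state on $\bC^d\otimes\bC^d$ of rank $P$, with
$d\le P\le d^2$. Mori and Yoshida \cite{my} recently proved, for the
complex ensemble, that $E_R=\log(d^2/P)+O(1)$, which is the trivial bound
$I$ up to a constant. They ask whether regularization changes the leading
term. The partial transpose method of Montanaro \cite{montanaro} gives only
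half of this value as a lower bound for $E_R^\infty$, so a factor of two
was left undecided.

Our first result is an inequality valid for all states (see Theorem
\ref{thm:main}). We write $\rho^\T$ for the transpose in a product basis,
and we call $\rho$ \emph{real} if $\rho=\rho^\T$.

\begin{thmA}
Every state $\rho$ on $\cH_1\otimes\cdots\otimes\cH_m$ satisfies
$E_R^\infty(\rho\otimes\rho^\T)\le I(\rho)$. In particular, if $\rho$ is
real, then
\[
E_R^\infty(\rho)\le\tfrac12 I(\rho).
\]
\end{thmA}

The constant $\frac12$ is attained by every bipartite pure state. The
principle that entanglement should make up at most half of the total
correlations (see \cite{liluo}) holds for the squashed entanglement
\cite{cw}. It fails for the entanglement of formation \cite{hlw}, and the
antisymmetric state shows that it fails for $E_R$. Theorem A shows that it
holds for $E_R^\infty$ on all real states, for instance on Gibbs states of
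real Hamiltonians and on their marginals.

The second result says that generic states saturate the inequality (see
Theorems \ref{thm:wishart} and \ref{thm:single}).

\begin{thmB}
Let $b\le d$ and $P$ depend on $N$, with $b/\log d\to\infty$. Let
$\rho=GG^\T/\Tr(GG^\T)$, where $G$ is a $bd\times P$ matrix of independent
real standard Gaussians, and view $\rho$ as a state on
$\bC^b\otimes\bC^d$. With probability tending to one,
\[
\tfrac12 I(\rho)-4\le E_R^\infty(\rho)\le\tfrac12 I(\rho).
\]
If moreover $d\le P=o(b^2d)$, then $E_R(\rho)/I(\rho)\to1$ in probability.
\end{thmB}

For $d\le P\le bd$ we thus have
\[
E_R(\rho)=\log\frac{bd}{P}+O(1),\qquad
E_R^\infty(\rho)=\frac12\log\frac{bd}{P}+O(1).
\]
The lower bound in the second formula uses only that separable states have
a positive partial transpose. For one copy of $\rho$, the separable states
are about twice as far away as the states with positive partial transpose.
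For many copies, the two distances differ by a bounded amount per copy
(Corollary \ref{cor:ppt}). We also obtain the exact value of $E_R^\infty$
for a class of states that includes an interval of Werner states on which
$E_R$ is not additive (Corollaries \ref{cor:equality} and
\ref{cor:werner}), and its leading term for all real random tensor networks
(Theorem \ref{thm:network}).

For complex Wishart states we determine $E_R^\infty(\rho\otimes\rho^\T)$ up
to a constant, and it is asymptotically half of $E_R(\rho)+E_R(\rho^\T)$.
We do not determine $E_R^\infty(\rho)$ for a single complex Wishart state.
So the question of \cite{my} is answered here for the real ensemble and for
the pair $\rho\otimes\rho^\T$, but not in that remaining case.

The closest earlier work is that of Zhu, Chen and Hayashi \cite{zch}. They
use the observation, due to Hayden and Winter \cite{hw} for channels, that
$\rho\otimes\rho^\T$ has a large overlap with a product of maximally
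entangled vectors. They deduce that the geometric measure of entanglement
is not additive for generic real states. One large overlap does not bound
$E_R$ from above, and they pass to $E_R$ only for states with a large group
of local symmetries. A generic state has no such symmetries. Our point is
that the permutations of the copies can replace them. Let $\psi$ purify
$\rho$. The projection onto the symmetric subspace is an average of product
operators, so it is cheap. Its rank is polynomial in $n$, so a polynomial
of degree about $\sqrt n$ suffices to cut it down to the projection onto
$\psi^{\otimes n}$. Read as a vector, the latter projection is
$(\psi\otimes\bar\psi)^{\otimes n}$.

The polynomial is the classical one of \cite{kls} and \cite{bcwz}. Such
polynomials have recently been used to approximate product projections in
\cite{bt} and \cite{gjl}. The idea of amplifying a polynomially small
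overlap with a tensor power goes back to \cite{bp} (see also \cite{msr}).

The rest of the paper has four sections. Section \ref{sec:powers} contains
the approximation of tensor powers. Section \ref{sec:norm} contains the
estimates on Wishart matrices, chiefly a bound on the norm of the partial
transpose. Theorems A and B and their corollaries are proved in Section
\ref{sec:main}. Section \ref{sec:networks} treats random tensor networks.

\section{Some results on tensor powers of a pure state}\label{sec:powers}

We write $[n]=\{1,\dots,n\}$. The operator, Hilbert--Schmidt and trace
norms are denoted by $\|\cdot\|=\|\cdot\|_\infty$, $\|\cdot\|_2$ and
$\|\cdot\|_1$. Vectors are columns, so $xx^*$ is an operator of rank one.

Let $X$ be an operator on a tensor product of $m+1$ finite dimensional
Hilbert spaces, indexed by $0,\dots,m$. For $q\in\{2,\infty\}$ define the
projective norm
\[
\|X\|_{\wedge,q}=\min\Big\{\sum_\alpha\prod_{j=0}^m\|X_j^\alpha\|_q\ :\
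X=\sum_\alpha X_0^\alpha\otimes\cdots\otimes X_m^\alpha\Big\}.
\]
Multiplying decompositions gives
\begin{equation}\label{eq:module}
\|XY\|_{\wedge,q}\le\|X\|_{\wedge,\infty}\,\|Y\|_{\wedge,q}.
\end{equation}

\begin{lemma}\label{lemma:poly}
Let $2\le K<n$ be integers. There is a real polynomial $p$ of degree
$R\le4\sqrt{Kn}\,\ln n$ such that $p(0)=1$ and $|p(k)|\le n^{-2K}$ for all
$k\in[n]$.
\end{lemma}

\begin{proof}
Let $r=\lceil2\sqrt{Kn}\,\ln n\rceil$ and let $T_r$ be the Chebyshev
polynomial of degree $r$. The map $\xi(x)=1+2(K-x)/(n-K)$ sends $[K,n]$
onto $[-1,1]$. Put
\[
p(x)=\frac{T_r(\xi(x))}{T_r(\xi(0))}\prod_{j=1}^K\Big(1-\frac xj\Big).
\]
Then $p(0)=1$, $p$ vanishes on $\{1,\dots,K\}$, and
$R=K+r\le4\sqrt{Kn}\,\ln n$. Since
$T_r(y)\ge\frac12(y+\sqrt{y^2-1})^r$ for $y\ge1$, we have
\[
T_r(\xi(0))\ge\frac12\Big(\frac{\sqrt n+\sqrt K}{\sqrt n-\sqrt K}\Big)^r
\ge\frac12e^{2r\sqrt{K/n}}\ge\frac12n^{4K}.
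\]
For an integer $k$ with $K<k\le n$, the product over $j$ has modulus
$\binom{k-1}{K}\le n^K$. Hence $|p(k)|\le2n^{-3K}\le n^{-2K}$.
\end{proof}

In the next two lemmas, $\psi$ is a unit vector in
$\cK=\cK_0\otimes\cdots\otimes\cK_m$, and $\psi_j$ is the marginal of
$\psi\psi^*$ on $\cK_j$. We put $K=\dim\cK$, assume $2\le K<n$, and write
$\Psi=\psi^{\otimes n}$. Projective norms on $\cK^{\otimes n}$ refer to the
factors $\cK_0^{\otimes n},\dots,\cK_m^{\otimes n}$.

\begin{lemma}\label{lemma:A}
There is an operator $A$ on $\cK^{\otimes n}$ such that
\[
\|A-\Psi\Psi^*\|_2\le\frac1n
\quad\text{and}\quad
\log\|A\|_{\wedge,\infty}\le13\sqrt{Kn}\,(\log n)^2.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto the symmetric subspace of
$\cK^{\otimes n}$. It is the average of the $n!$ operators that permute the
copies. Each of these is a tensor product of unitaries on the spaces
$\cK_j^{\otimes n}$. Therefore
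\begin{equation}\label{eq:Pi}
\|\Pi\|_{\wedge,\infty}\le1,\qquad
\rank\Pi=\binom{n+K-1}{K-1}\le(n+1)^{K-1}\le n^{2K-2}.
\end{equation}
Let $z_i$ denote the projection $z=1-\psi\psi^*$ acting on the $i$-th copy,
and let $Z=z_1+\cdots+z_n$. With $p$ from Lemma \ref{lemma:poly}, define
\[
A=p(Z)\,\Pi.
\]
The operator $Z$ commutes with $\Pi$, its eigenvalues lie in
$\{0,\dots,n\}$, and its kernel is spanned by $\Psi$. So $A-\Psi\Psi^*$ is
supported on the range of $\Pi$ and has operator norm at most $n^{-2K}$.
By \eqref{eq:Pi}, its Hilbert--Schmidt norm is at most
$n^{-2K}n^{K-1}\le1/n$.

The $z_i$ are commuting projections, so Newton's interpolation formula
gives
\[
p(Z)=\sum_{k=0}^{\min(R,n)}c_k\sum_{\substack{J\subseteq[n]\\ \#J=k}}\
\prod_{i\in J}z_i,\qquad
c_k=\sum_{l=0}^k(-1)^{k-l}\binom klp(l).
\]
Here $|c_k|\le2^k$, because $|p|\le1$ on $\{0,\dots,n\}$. The tensor
products of the Weyl operators of $\cK_0,\dots,\cK_m$ form an orthogonal
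basis of the operators on $\cK$, consisting of $K^2$ product unitaries. The
coefficients of $z$ in this basis have squared moduli summing to
$\Tr z/K\le1$. Their moduli therefore sum to at most $K$, and
$\|z_i\|_{\wedge,\infty}\le K$. From \eqref{eq:module} and \eqref{eq:Pi} we
get
\[
\|A\|_{\wedge,\infty}\le\sum_{k=0}^R(2Kn)^k\le2n^{3R},
\]
and the bound on $R$ completes the proof.
\end{proof}

\begin{lemma}\label{lemma:X}
There is an operator $X$ on $\cK^{\otimes n}$ such that
\[
\|X-\Psi\Psi^*\|_2\le n^{-1}+\sqrt{m+1}\;n^{-1/4}
\]
and
\[
2\log\|X\|_{\wedge,2}\le n\sum_{j=0}^mS(\psi_j)+4(m+1)n^{3/4}\log K
+26\sqrt{Kn}\,(\log n)^2.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=4n^{-1/4}\log K$. Let $Q_j$ be the spectral projection of
$\psi_j^{\otimes n}$ for the eigenvalues that are at least
$2^{-n(S(\psi_j)+\varepsilon)}$. Then
\begin{equation}\label{eq:typical}
\|Q_j\|_2^2=\Tr Q_j\le2^{n(S(\psi_j)+\varepsilon)}.
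\end{equation}
Choose an eigenvalue $\lambda$ of $\psi_j$ at random, each with probability
equal to its value. The variable $-\log\lambda$ has mean $S(\psi_j)$, and
$\bP(-\log\lambda>\log K+t)\le2^{-t}$ for $t\ge0$. Its $L^2$ norm is
therefore at most $\log K+3\le4\log K$. Chebyshev's inequality for a sum of
$n$ independent copies gives
\[
\Tr\psi_j^{\otimes n}(1-Q_j)\le\frac{(4\log K)^2}{n\varepsilon^2}=n^{-1/2}.
\]
So $Q=Q_0\otimes\cdots\otimes Q_m$ satisfies
$\|(1-Q)\Psi\|^2\le(m+1)n^{-1/2}$.

Take $X=AQ$, with $A$ from Lemma \ref{lemma:A}. The first estimate follows
from
\[
X-\Psi\Psi^*=(A-\Psi\Psi^*)Q-\Psi\Psi^*(1-Q).
\]
By \eqref{eq:module} we have
$\|X\|_{\wedge,2}\le\|A\|_{\wedge,\infty}\prod_j\|Q_j\|_2$, and the second
estimate follows from \eqref{eq:typical}.
\end{proof}

The last lemma of this section turns a short expansion in product vectors
into a separable state. It is a form of the inequality of Plenio and Vedral
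\cite{pv} on discarding one party.

\begin{lemma}\label{lemma:sep}
Let $\cL=\cL_1\otimes\cdots\otimes\cL_m$, let $\theta$ be a unit vector in
$\cL_0\otimes\cL$, and let $\omega$ be the marginal of $\theta\theta^*$ on
$\cL$. Suppose that $\|x-\theta\|\le\eta\le\frac12$, where
\[
x=\sum_\alpha c_\alpha\,u_\alpha\otimes y_\alpha,\qquad c_\alpha\ge0,
\qquad\sum_\alpha c_\alpha=\Lambda,
\]
the $u_\alpha$ are unit vectors in $\cL_0$, and the $y_\alpha$ are unit
product vectors in $\cL$. Then
\[
E_R(\omega)\le2\log\Lambda-S(\omega)+3+4\eta\log(2\dim\cL).
\]
\end{lemma}

\begin{proof}
Consider the separable state
\[
\sigma=\frac1{2\Lambda}\sum_\alpha c_\alpha\,y_\alpha y_\alpha^*
+\frac{1}{2\dim\cL}\,1 .
\]
By the Cauchy--Schwarz inequality and $u_\alpha u_\alpha^*\le1$,
\[
xx^*\le\Lambda\sum_\alpha c_\alpha\,u_\alpha u_\alpha^*\otimes
y_\alpha y_\alpha^*\le2\Lambda^2\,(1\otimes\sigma).
\]
Conjugating by $1\otimes\sigma^{-1/2}$ and taking operator norms gives
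$x^*(1\otimes\sigma^{-1})x\le2\Lambda^2$. Let $\hat x=x/\|x\|$, and let
$\hat\omega$ be the marginal of $\hat x\hat x^*$ on $\cL$. Since
$\|x\|\ge\frac12$, we have $\Tr\hat\omega\sigma^{-1}\le8\Lambda^2$. Jensen's
inequality in an eigenbasis of $\sigma$ then gives
\[
-\Tr\hat\omega\log\sigma\le\log\Tr\hat\omega\sigma^{-1}\le3+2\log\Lambda.
\]
Finally, $\|\hat x-\theta\|\le2\eta$, so $\|\omega-\hat\omega\|_1\le4\eta$,
while $\|\log\sigma\|\le\log(2\dim\cL)$. Thus replacing $\hat\omega$ by
$\omega$ costs at most $4\eta\log(2\dim\cL)$. The lemma follows from
$E_R(\omega)\le-S(\omega)-\Tr\omega\log\sigma$.
\end{proof}

\section{A result on partial transposes of Wishart matrices}\label{sec:norm}

A \emph{Gaussian matrix} is one whose entries are independent standard
Gaussians, either all real or all complex, with $\bE|g|^2=1$. Throughout
this section $b\le d$, $M=bd$, $G$ is an $M\times P$ Gaussian matrix, and
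\[
W=GG^*,\qquad\rho=W/\Tr W.
\]
We index the basis of $\bC^M=\bC^b\otimes\bC^d$ by $[b]\times[d]$. The
partial transpose, written $\Gamma(b,d)$ in \cite{mp2}, is
\[
[X^\Gamma]_{(i,\alpha),(j,\beta)}=[X]_{(i,\beta),(j,\alpha)}.
\]
We use the following bound \cite[Theorem II.13]{ds} for a real $n\times k$
Gaussian matrix $X$:
\begin{equation}\label{eq:ds}
\bP\big(\|X\|>\sqrt n+\sqrt k+t\big)\le e^{-t^2/2}\qquad(t\ge0).
\end{equation}

Let $\cP_2(2k)$ be the set of pairings of $[2k]$, and let $\#(\cdot)$ count
the blocks of a partition. With indices taken modulo $2k$, consider the
three pairings
\begin{equation}\label{eq:pairings}
\delta=\{(2i-1,2i)\}_{i\in[k]},\quad
\nu=\{(2i,2i+1)\}_{i\in[k]},\quad
\nu'=\{(2i-1,2i+2)\}_{i\in[k]},
\end{equation}
which also govern the moments in \cite{mp2}. Put
$\dist(\pi,\tau)=k-\#(\pi\vee\tau)$. This function satisfies the triangle
inequality. Indeed, any two partitions satisfy
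$\#(x)+\#(y)\le\#(x\vee y)+\#(x\wedge y)$. Taking $x=\pi\vee\tau$ and
$y=\tau\vee\chi$ gives
$\#(\pi\vee\tau)+\#(\tau\vee\chi)\le\#(\pi\vee\chi)+k$.

Estimates like the next one appear in \cite{aubrun} and \cite{montanaro}
for the complex ensemble. We need the real ensemble and arbitrary shapes,
so we give a proof.

\begin{thm}\label{thm:norm}
Suppose that $d\le bP$. For every $k\ge1$,
\[
\big(\bE\|W^\Gamma-P\cdot1\|^{2k}\big)^{1/2k}\le
2M^{1/2k}\sqrt P\,\big(2\sqrt b+\sqrt{2k}\big)\big(2\sqrt d+\sqrt{2k}\big).
\]
\end{thm}

\begin{proof}
Let $G'$ be an independent copy of $G$. Then $U=(G+G')/\sqrt2$ and
$V=(G-G')/\sqrt2$ are independent Gaussian matrices, and
$GG^*-G'G'^*=UV^*+VU^*$. Put $Y=(UV^*)^\Gamma$, so that
$(VU^*)^\Gamma=Y^*$. Since $\bE\,G'G'^*=P\cdot1$, Jensen's inequality gives
\begin{equation}\label{eq:decouple}
\bE\|W^\Gamma-P\cdot1\|^{2k}\le\bE\|Y+Y^*\|^{2k}
\le2^{2k}\,\bE\Tr(YY^*)^k.
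\end{equation}

Read the columns of $U$ and $V$ as $b\times d$ matrices $U_s$ and $V_s$,
for $s\in[P]$. Then
\[
[Y]_{(i,\alpha),(j,\beta)}=\sum_s[U_s]_{i,\beta}\,[V_s^*]_{\alpha,j},
\]
so $Y$ equals $\sum_sU_s\otimes V_s^*$ up to a permutation of the columns.
Hence
\[
\bE\Tr(YY^*)^k=\sum_{s_1,\dots,s_{2k}}
\bE\Tr\big(U_{s_1}U_{s_2}^*\cdots U_{s_{2k}}^*\big)\;
\bE\Tr\big(V_{s_1}^*V_{s_2}\cdots V_{s_{2k}}\big).
\]
In the real case, Wick's formula evaluates this as
\begin{equation}\label{eq:wick}
\sum_{\pi,\tau\in\cP_2(2k)}P^{\#(\pi\vee\tau)}\,
d^{\#(\pi\vee\delta)}\,b^{\#(\pi\vee\nu)}\,
b^{\#(\tau\vee\delta)}\,d^{\#(\tau\vee\nu)}.
\end{equation}
In the complex case only the pairings that match odd with even positions
occur, so \eqref{eq:wick} is an upper bound.

The general term of \eqref{eq:wick} can be written as
\[
P^{\#(\pi\vee\tau)}(d/b)^{\#(\pi\vee\delta)-\#(\tau\vee\delta)}\cdot
b^{\#(\pi\vee\delta)+\#(\pi\vee\nu)}\cdot
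d^{\#(\tau\vee\delta)+\#(\tau\vee\nu)}.
\]
By the triangle inequality,
$\#(\pi\vee\delta)-\#(\tau\vee\delta)\le k-\#(\pi\vee\tau)$. Since
$1\le d/b\le P$, the first of the three factors is at most $P^k$. The sum
is therefore at most $P^kf(b)f(d)$, where
\[
f(n)=\sum_{\pi\in\cP_2(2k)}n^{\#(\pi\vee\delta)+\#(\pi\vee\nu)}
=\bE\Tr(XX^\T)^k
\]
and $X$ is a real $n\times n$ Gaussian matrix. By \eqref{eq:ds}, the
positive part of $\|X\|-2\sqrt n$ has $2k$-th moment at most
$2^kk!\le(2k)^k$. So $f(n)\le n(2\sqrt n+\sqrt{2k})^{2k}$, and the theorem
follows from \eqref{eq:decouple}.
\end{proof}

From now on, $b$, $d$ and $P$ depend on $N$ and satisfy
\begin{equation}\tag{$\mathfrak{h}$}\label{eq:h}
2\le b\le d,\qquad \lim_{N\to\infty}\frac{b}{\log d}=\infty.
\end{equation}
We say that an event holds \emph{with high probability} if its probability
tends to one as $N\to\infty$. The symbol $O(1)$ denotes a quantity bounded
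by an absolute constant. For a state $\rho$ on $\bC^b\otimes\bC^d$, let
\[
h(\rho)=\max_{\|x\|=\|y\|=1}(x\otimes y)^*\rho\,(x\otimes y).
\]

\begin{lemma}\label{lemma:wishart}
Assume \eqref{eq:h}. There is an absolute constant $C$ such that the
following hold with high probability.
\begin{itemize}
\item[(i)] $\|\rho\|\le9/\min(M,P)$. The entropies $S(\rho)$, $S(\rho_1)$
and $S(\rho_2)$ lie in the intervals $[a-\log9,\,a]$ with, respectively,
$a=\log\min(M,P)$, $a=\log b$ and $a=\log\min(d,bP)$.
\item[(ii)] If $d/b\le P\le M$, then $\|\rho^\Gamma\|\le10/\sqrt{MP}$.
\item[(iii)] If $P\ge d$, then $Mh(\rho)\le1+C\sqrt{d/P}$.
\item[(iv)] If $P\ge M/2$, then $\log M-S(\rho)\ge M/(180P)$.
\end{itemize}
\end{lemma}

\begin{proof}
The trace of $W$ has mean $MP$ and variance at most $2MP$. In particular
$\Tr W/(MP)\to1$ in probability.

(i) Let $X$ be an $n\times k$ Gaussian matrix with $\max(n,k)\to\infty$.
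Applying \eqref{eq:ds} to its real and imaginary parts gives
$\|X\|^2\le(8+o(1))\max(n,k)$ with high probability. So the state
$XX^*/\Tr XX^*$ has norm at most $9/\min(n,k)$, and its rank is at most
$\min(n,k)$. The states $\rho$, $\rho_1$ and $\rho_2$ are of this form,
with $(n,k)$ equal to $(M,P)$, $(b,dP)$ and $(d,bP)$.

(ii) By \eqref{eq:h} we can choose $k=k_N$ with $\log d=o(k)$ and
$k=o(b)$. The bound in Theorem \ref{thm:norm} is then $(8+o(1))\sqrt{MP}$.
By Markov's inequality, $\|W^\Gamma-P\cdot1\|\le8.5\sqrt{MP}$ with high
probability. Since $P\le\sqrt{MP}$, dividing by $\Tr W$ gives (ii).

(iii) For a fixed unit vector $v\in\bC^M$, the number $v^*Wv$ is a sum of
$P$ independent variables of mean one, with sub-exponential norm bounded by
an absolute constant. Bernstein's inequality \cite[Theorem 2.8.1]{vershynin}
gives, for $C_1\ge1$ and $P\ge d$,
\[
\bP\big(|v^*Wv-P|>C_1\sqrt{Pd}\big)\le2e^{-cC_1d},
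\]
where $c>0$ is absolute. Choose $\frac14$-nets of the unit spheres of
$\bC^b$ and $\bC^d$, with at most $9^{2b}$ and $9^{2d}$ points. The norm of
a Hermitian matrix is at most twice the maximum modulus of its quadratic
form on such a net. We apply this in each tensor factor and take a union
bound, with $C_1$ a large absolute constant. With high probability,
\[
\max_{\|x\|=\|y\|=1}(x\otimes y)^*W(x\otimes y)\le P+4C_1\sqrt{Pd}.
\]
By Chebyshev's inequality, $\Tr W\ge MP(1-\frac12\sqrt{d/P})$ except with
probability at most $8/(Md)$. This proves (iii).

(iv) Write the eigenvalues of $\rho$ as $x_i/M$. By (i), $x_i\le18$. On
$[0,18]$ we have $x\ln x-x+1\ge(x-1)^2/36$. Therefore
\[
\log M-S(\rho)\ge\frac1M\sum_i(x_i\ln x_i-x_i+1)
\ge\frac M{36}\,\Big\|\rho-\frac1M\Big\|_2^2.
\]
Let $G_1$ consist of the first $\lfloor M/2\rfloor$ rows of $G$, and $G_2$
of the other rows. Then $G_1G_2^*$ is an off-diagonal block of $W$. Given
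$G_2$, the number $\|G_1G_2^*\|_2^2$ is a sum of $\lfloor M/2\rfloor$
independent variables of mean $\|G_2\|_2^2$ and variance at most
$2\|G_2\|_2^4$. Hence $\|G_1G_2^*\|_2^2/(M^2P)\to\frac14$ in probability.
So $\|\rho-\frac1M\|_2^2\ge1/(5P)$ with high probability, and (iv) follows.
\end{proof}

\section{Main results on the regularized relative entropy of
entanglement}\label{sec:main}

\subsection{Arbitrary states}

We prove Theorem A with an explicit error term. It shows that the number of
copies needed is polynomial in the dimension.

\begin{thm}\label{thm:main}
Let $\rho$ be a state on $\cH=\cH_1\otimes\cdots\otimes\cH_m$, where
$\dim\cH\ge2$, and let $K=\dim\cH\cdot\rank\rho$. There is an absolute
constant $C$ such that, for all $n>\max\{K,\,256(m+1)^2\}$,
\[
\frac1nE_R\big((\rho\otimes\rho^\T)^{\otimes n}\big)\le I(\rho)+
C\Big(\sqrt{\frac Kn}\,(\log n)^2+\frac{m\log K}{n^{1/4}}\Big).
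\]
Consequently $E_R^\infty(\rho\otimes\rho^\T)\le I(\rho)$. If $\rho$ is
real, then $E_R^\infty(\rho)\le\frac12I(\rho)$.
\end{thm}

\begin{proof}
Let $\cK_0=\bC^{\rank\rho}$ and $\cK_j=\cH_j$ for $j\in[m]$. Choose a unit
vector $\psi\in\cK_0\otimes\cH$ whose marginal on $\cH$ is $\rho$. Then
$S(\psi_0)=S(\rho)$, and $\psi_j=\rho_j$ for $j\in[m]$. Let $X$ be the
operator from Lemma \ref{lemma:X}.

Put $\cL_j=\cK_j^{\otimes n}\otimes\cK_j^{\otimes n}$. The linear map
$uv^*\mapsto u\otimes\bar v$ is an isometry from the operators on
$\cK^{\otimes n}$, with the Hilbert--Schmidt norm, onto
$\cL_0\otimes\cdots\otimes\cL_m$. It sends product operators to product
vectors. It sends $\Psi\Psi^*$ to the vector $\theta=\Psi\otimes\bar\Psi$,
whose marginal on $\cL=\cL_1\otimes\cdots\otimes\cL_m$ is, after reordering
the copies,
\[
\omega=(\rho\otimes\rho^\T)^{\otimes n}.
\]
Let $x$ be the image of $X$. Then Lemma \ref{lemma:sep} applies with
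\[
\Lambda=\|X\|_{\wedge,2},\qquad
\eta=n^{-1}+\sqrt{m+1}\;n^{-1/4}\le\tfrac12.
\]
We have $S(\omega)=2nS(\rho)$ and $\dim\cL\le K^{2n}$. Lemmas
\ref{lemma:X} and \ref{lemma:sep} give
\begin{align*}
E_R(\omega)\le{}&n\Big(S(\rho)+\sum_{j=1}^mS(\rho_j)\Big)-2nS(\rho)\\
&+4(m+1)n^{3/4}\log K+26\sqrt{Kn}\,(\log n)^2+3+4\eta(1+2n\log K).
\end{align*}
The first line equals $nI(\rho)$. Dividing by $n$ gives the stated bound,
and we then let $n\to\infty$. For real $\rho$ we have
$E_R^\infty(\rho\otimes\rho^\T)=E_R^\infty(\rho\otimes\rho)
=2E_R^\infty(\rho)$.
\end{proof}

As a first example, every real pure state of $m$ qubits has
$E_R^\infty\le m/2$. By contrast, $E_R=m-O(\log m)$ for most pure states of
$m$ qubits, real or complex (see \cite{gfe}, \cite{zch}).

We now take $m=2$. Let $E_\Gamma$ and $E_\Gamma^\infty$ be defined like
$E_R$ and $E_R^\infty$, with the minimum taken over all states $\sigma$
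such that $\sigma^\Gamma\ge0$. Separable states have this property, so
$E_\Gamma^\infty\le E_R^\infty$. The following lower bounds are known (see
\cite{rains}, \cite{audenaert}, \cite{pvp}, \cite{zch}). We include the
short proofs.

\begin{lemma}\label{lemma:lower}
Let $\rho$ be a bipartite state.
\begin{itemize}
\item[(i)] Let $T\ge0$ have support containing that of $\rho$, and put
$a=\Tr\rho\log T-\log\|T^\Gamma\|$. Then $E_\Gamma^\infty(\rho)\ge a$ and
$E_\Gamma^\infty(\rho\otimes\rho^\T)\ge2a$.
\item[(ii)] With $a=S(\rho_2)-S(\rho)$, we have $E_R^\infty(\rho)\ge a$ and
$E_R^\infty(\rho\otimes\rho^\T)\ge2a$.
\item[(iii)] $E_R(\rho)\ge-S(\rho)-\log h(\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
Measure in an eigenbasis of $T$. Monotonicity of the relative entropy and
Jensen's inequality give
\[
D(\rho\|\sigma)\ge\Tr\rho\log T-\log\Tr\sigma T.
\]
Taking $T=\rho$ proves (iii). If $\sigma^\Gamma\ge0$, then
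$\Tr\sigma T=\Tr\sigma^\Gamma T^\Gamma\le\|T^\Gamma\|$, so
$E_\Gamma(\rho)\ge a$ in (i). If $\sigma$ is separable, then
$\sigma\le1\otimes\sigma_2$. Operator monotonicity of the logarithm gives
$-\Tr\rho\log\sigma\ge-\Tr\rho_2\log\sigma_2\ge S(\rho_2)$, so
$E_R(\rho)\ge a$ in (ii). In both cases $a$ is additive under tensor
products, and it is unchanged when $\rho$ and $T$ are transposed. This
gives the regularized statements.
\end{proof}

The upper and lower bounds sometimes meet exactly.

\begin{cor}\label{cor:equality}
Let $T\ge0$ be a real matrix on $\bC^b\otimes\bC^d$ such that $T^\Gamma$ is
unitary. Then $\rho=T^2/(bd)$ is a state and
\[
E_R^\infty(\rho)=E_\Gamma^\infty(\rho)=\tfrac12I(\rho)=\Tr\rho\log T.
\]
\end{cor}

\begin{proof}
We have $\Tr T^2=\|T^\Gamma\|_2^2=bd$. Also
$\Tr\rho\log T=\frac12(\log(bd)-S(\rho))\ge\frac12I(\rho)$. Now combine
Lemma \ref{lemma:lower}(i) with Theorem \ref{thm:main}.
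\end{proof}

The corollary applies to $T=1-2Q^\Gamma$ for every real orthogonal
projection $Q$ with $Q^\Gamma\le\frac12$, and no symmetry is required. One
symmetric instance deserves a separate statement. Let $F$ be the flip on
$\bC^d\otimes\bC^d$. The Werner state $w_t$ is the mixture of the
normalized projections onto the antisymmetric and symmetric subspaces, with
weights $t$ and $1-t$. For $t\ge\frac12$ it is shown in \cite{vw} that
\[
E_R(w_t)=t\log(2t)+(1-t)\log(2-2t).
\]

\begin{cor}\label{cor:werner}
Let $d\ge3$, $t_0=\frac{d+2}{2d}$ and $t_1=\frac{(d-1)(d+2)^2}{2d^3}$. For
$t_0\le t\le t_1$,
\[
E_R^\infty(w_t)=t\log\frac{d+2}{d}+(1-t)\log\frac{d-2}{d}.
\]
This is strictly smaller than $E_R(w_t)$ when $t>t_0$.
\end{cor}

\begin{proof}
Let $T=1-\frac2dF$. Then $T>0$, and $T^\Gamma$ is the reflection in the
maximally entangled vector. The claimed value is
$\ell(t)=\Tr w_t\log T$, so it is a lower bound by Lemma
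\ref{lemma:lower}(i). The affine function $\ell$ is the tangent at $t_0$ to
the strictly convex function $t\mapsto E_R(w_t)$. This gives the last
assertion, and also $E_R^\infty(w_{t_0})=\ell(t_0)$. Since
$w_{t_1}=T^2/d^2$, Corollary \ref{cor:equality} gives
$E_R^\infty(w_{t_1})=\ell(t_1)$.

It remains to note that $E_R^\infty$ is convex. To see this, expand
$(\lambda\rho+(1-\lambda)\tau)^{\otimes n}$ and use the convexity and
subadditivity of $E_R$ together with the law of large numbers.
\end{proof}

The same expression was found for $E_\Gamma^\infty(w_t)$ in
\cite{audenaert}. Lami \cite{lami-ppt} observed that it equals half the
mutual information when $d=3$ and $t=t_1=25/27$. Corollary
\ref{cor:werner} shows that separable states attain it.

\subsection{Wishart states}

We return to the state $\rho=W/\Tr W$ of Section \ref{sec:norm}.

\begin{thm}\label{thm:wishart}
Assume \eqref{eq:h}. For the real and for the complex ensemble, with high
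probability,
\[
E_R^\infty(\rho)\ge\tfrac12I(\rho)-4,\qquad
I(\rho)-8\le E_R^\infty(\rho\otimes\rho^\T)\le I(\rho).
\]
For the real ensemble, with high probability,
\[
E_R^\infty(\rho)=\tfrac12I(\rho)+O(1)=
\min\Big\{\log b,\ \tfrac12\log\max\big(1,M/P\big)\Big\}+O(1).
\]
\end{thm}

\begin{proof}
The upper bounds come from Theorem \ref{thm:main}, and the value of
$I(\rho)$ comes from Lemma \ref{lemma:wishart}(i). By Lemma
\ref{lemma:lower}, with $T=\rho$ in part (i), the lower bounds follow once
we show that one of the three numbers
\[
0,\qquad-S(\rho)-\log\|\rho^\Gamma\|,\qquad S(\rho_2)-S(\rho)
\]
is at least $\frac12I(\rho)-4$. We split the sequence according to the size
of $P$, and we use $I(\rho)\le\log M-S(\rho)$.

If $P>M$, then Lemma \ref{lemma:wishart}(i) gives $I(\rho)\le\log9$, and
the first number works.

If $d/b\le P\le M$, then Lemma \ref{lemma:wishart}(ii) and
$S(\rho)\le\log P$ give
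\[
-S(\rho)-\log\|\rho^\Gamma\|\ge\tfrac12\big(\log M-S(\rho)\big)-\log10
\ge\tfrac12I(\rho)-4.
\]

If $P<d/b$, then Lemma \ref{lemma:wishart}(i) gives
\[
\tfrac12I(\rho)-\big(S(\rho_2)-S(\rho)\big)
=\tfrac12\big(S(\rho_1)+S(\rho)-S(\rho_2)\big)\le\tfrac12\log9.\qedhere
\]
\end{proof}

We next compare this with a single copy. For $P\le M$ and the complex
ensemble, the value of $E_R(\rho)$ up to $O(1)$ is the result of \cite{my}.
The following version includes the regime $P/M\to c$ of \cite{mp2}. When
$b=d$ it extends to $P=o(d^3)$, which is the order of the separability
threshold found in \cite{asy}, up to logarithmic factors.

\begin{thm}\label{thm:single}
Assume \eqref{eq:h} and $d\le P=o(b^2d)$. For both ensembles,
$E_R(\rho)/I(\rho)\to1$ in probability. Hence, for every $\varepsilon>0$,
with high probability,
\[
E_R^\infty(\rho\otimes\rho^\T)\le\big(\tfrac12+\varepsilon\big)
\big(E_R(\rho)+E_R(\rho^\T)\big).
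\]
For the real ensemble this reads
$E_R^\infty(\rho)\le(\frac12+\varepsilon)E_R(\rho)$.
\end{thm}

\begin{proof}
Put $\Delta=\log M-S(\rho)$. By Lemma \ref{lemma:lower}(iii) and Lemma
\ref{lemma:wishart}(iii), there is an absolute constant $C$ such that, with
high probability,
\begin{equation}\label{eq:single}
\Delta-C\sqrt{d/P}\le E_R(\rho)\le I(\rho)\le\Delta.
\end{equation}
It suffices to show that $\sqrt{d/P}=o(\Delta)$. We always have
$\Delta\ge\log(M/P)$.

If $P\le d\sqrt b$, then $\Delta\ge\frac12\log b\to\infty$, while
$\sqrt{d/P}\le1$. If $d\sqrt b<P\le M/2$, then $\Delta\ge1$, while
$\sqrt{d/P}\le b^{-1/4}\to0$. If $P>M/2$, then Lemma
\ref{lemma:wishart}(iv) gives
$\sqrt{d/P}\,/\Delta\le180\sqrt{P/(b^2d)}\to0$.

The remaining assertions follow from Theorem \ref{thm:main} and
$E_R(\rho^\T)=E_R(\rho)$.
\end{proof}

Theorem B is contained in Theorems \ref{thm:wishart} and \ref{thm:single}.
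We end this section by comparing separability with the positivity of the
partial transpose.

\begin{cor}\label{cor:ppt}
Assume \eqref{eq:h} and $d\le P\le M$. For the real ensemble, with high
probability, $E_R(\rho)=\log(M/P)+O(1)$, while each of
\[
E_R^\infty(\rho),\qquad E_\Gamma^\infty(\rho),\qquad E_\Gamma(\rho)
\]
equals $\frac12\log(M/P)+O(1)$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{eq:single}, whose proof uses only
$P\ge d$, and from Lemma \ref{lemma:wishart}(i). The three other quantities
are at least
\[
-S(\rho)-\log\|\rho^\Gamma\|\ge\tfrac12\log(M/P)-\log10.
\]
Theorem \ref{thm:wishart} bounds the first two from above. For the third,
let $\lambda=M\|\rho^\Gamma\|\le10\sqrt{M/P}$ and
$\sigma=(\rho+\frac\lambda M1)/(1+\lambda)$. Then $\sigma^\Gamma\ge0$ and
$\rho\le(1+\lambda)\sigma$, so $E_\Gamma(\rho)\le\log(1+\lambda)$.
\end{proof}

\section{Random tensor networks}\label{sec:networks}

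A Wishart state is built from one Gaussian tensor with three legs. We now
extend the leading term of Theorem \ref{thm:wishart} to the random tensor
networks of \cite{hnqtwy}.

Fix a finite connected multigraph without loops, with edge set
$\mathcal{E}$ and three distinguished vertices $0$, $1$, $2$, called
terminals. We assume that no edge joins two terminals. Attach the index set
$[N]$ to each edge. To each non-terminal vertex attach an independent
tensor with one index for each incident edge, whose entries are independent
standard Gaussians, either all real or all complex. Contract the indices of
all edges that do not meet a terminal. The result is a vector
\[
\Xi\in\cH_0\otimes\cH_1\otimes\cH_2,\qquad\cH_j=(\bC^N)^{\otimes\deg j}.
\]
Let $\omega$ be the marginal of $\Xi\Xi^*$ on $\cH_1\otimes\cH_2$, and let
$\rho=\omega/\Tr\omega$. Let $\mu_j$ be the least number of edges whose
removal separates the terminal $j$ from the other two.

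We use the theorem of Lov\'asz \cite{lovasz} and Cherkassky
\cite{cherkassky}: if all non-terminal vertices have even degree, then
there are $\frac12(\mu_0+\mu_1+\mu_2)$ edge-disjoint paths, each joining
two distinct terminals. Doubling every edge gives the following statement
for an arbitrary graph.
\begin{itemize}
\item[($\mathfrak{f}$)] There is a family of $\mu_0+\mu_1+\mu_2$ paths,
each joining two distinct terminals, which uses every edge at most twice.
\end{itemize}
The terminal $j$ is an end of at most $2\mu_j$ of these paths. Counting all
the ends shows that it is an end of exactly $2\mu_j$ of them. Such families
of paths were brought to holography in \cite{cui}, and they were applied to
moments of the partial transpose in \cite{dqw}.

\begin{thm}\label{thm:network}
For real or complex tensors, as $N\to\infty$,
\[
\frac{I(\rho)}{\log N}\longrightarrow\mu_1+\mu_2-\mu_0
\quad\text{and}\quad
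\frac{E_R^\infty(\rho\otimes\rho^\T)}{\log N}\longrightarrow
\mu_1+\mu_2-\mu_0
\]
in probability. For real tensors,
\[
\frac{E_R^\infty(\rho)}{\log N}\longrightarrow\frac{\mu_1+\mu_2-\mu_0}{2}
\]
in probability.
\end{thm}

\begin{proof}
Let $\alpha_0,\alpha_1,\alpha_2\in\cP_2(2k)$ match odd with even positions.
Let $\mathcal{Z}(\alpha_0,\alpha_1,\alpha_2)$ be the number obtained from
$(\Xi\otimes\bar\Xi)^{\otimes k}$ by contracting the $2k$ factors $\cH_j$
along $\alpha_j$, for $j=0,1,2$. For real tensors, Wick's formula gives
\begin{equation}\label{eq:spin}
\bE\,\mathcal{Z}(\alpha_0,\alpha_1,\alpha_2)=N^{k\#\mathcal{E}}
\sum_{(\pi_v)}N^{-\sum_{uv\in\mathcal{E}}\dist(\pi_u,\pi_v)}.
\end{equation}
The sum runs over all ways of assigning a pairing $\pi_v\in\cP_2(2k)$ to
each vertex, with $\pi_j=\alpha_j$ at the terminals. For complex tensors it
is restricted to pairings that match odd with even positions. In both cases
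the number of terms does not depend on $N$. By ($\mathfrak{f}$) and the
triangle inequality,
\begin{equation}\label{eq:flow}
\sum_{uv\in\mathcal{E}}\dist(\pi_u,\pi_v)\ge\frac12\sum_{\text{paths}}
\dist(\alpha_i,\alpha_j),
\end{equation}
where $i$ and $j$ are the ends of the path. We apply this with the pairings
\eqref{eq:pairings}.

First, $(\Tr\omega)^k=\mathcal{Z}(\delta,\delta,\delta)$. For $k=1$ we get
$\bE\Tr\omega=N^{\#\mathcal{E}}$. For $k=2$, the constant assignment
contributes $N^{2\#\mathcal{E}}$ to \eqref{eq:spin}. Since the graph is
connected, every other assignment contributes at most
$N^{2\#\mathcal{E}-1}$. So $\Tr\omega/N^{\#\mathcal{E}}\to1$ in
probability.

Second, $\Tr\omega^2=\mathcal{Z}(\delta,\nu,\nu)$ with $k=2$. Here
$\dist(\delta,\nu)=1$, so the right side of \eqref{eq:flow} equals $\mu_0$.
By Markov's inequality, with high probability,
\[
S(\rho)\ge-\log\Tr\rho^2\ge(\mu_0-o(1))\log N.
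\]
A minimal cut bounds the rank of $\rho$ by $N^{\mu_0}$, so
$S(\rho)\le\mu_0\log N$. The three terminals play symmetric roles, so
likewise $S(\rho_j)/\log N\to\mu_j$ for $j=1,2$. This proves the statement
about $I(\rho)$.

Third, $\Tr(\omega^\Gamma)^k=\mathcal{Z}(\delta,\nu,\nu')$. For even $k$ we
have $\dist(\delta,\nu)=\dist(\delta,\nu')=k-1$ and $\dist(\nu,\nu')=k-2$.
Put $\mu=\frac12(\mu_0+\mu_1+\mu_2)$. Then \eqref{eq:spin} and
\eqref{eq:flow} give
\[
\bE\|\omega^\Gamma\|^k\le\bE\Tr(\omega^\Gamma)^k\le
C_kN^{k\#\mathcal{E}-(k-2)\mu},
\]
with $C_k$ independent of $N$. Since $k$ is an arbitrary even number,
Markov's inequality shows that, for every $\varepsilon>0$, we have
$\|\rho^\Gamma\|\le N^{-\mu+\varepsilon}$ with high probability. On this
event,
\[
-S(\rho)-\log\|\rho^\Gamma\|\ge(\mu-\mu_0-\varepsilon)\log N
=\Big(\frac{\mu_1+\mu_2-\mu_0}{2}-\varepsilon\Big)\log N.
\]
Lemma \ref{lemma:lower}(i), with $T=\rho$, now gives the lower bounds on
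$E_R^\infty$. Theorem \ref{thm:main} gives the matching upper bounds.
\end{proof}

\end{document}
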